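# A short proof that Sobolev maps with uncrossed singular set are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detaille proved that every $W^{s,p}$ map from a cube into a compact manifold is a strong limit of maps that are smooth outside an embedded submanifold of codimension $\lfloor sp\rfloor+1$. We give a short proof for all $s>0$ and $p\ge1$. It rests on two explicit formulas and one linear averaging estimate. It does not use Bethuel's density theorem or its fractional and higher order versions. On the cube, these follow from the argument.

## 1. Introduction

Let $Q=(-1,1)^m$, and let $N\subset\mathbb R^\nu$ be a smooth compact submanifold without boundary. Throughout,
$$0<s<\infty,\qquad 1\le p<\infty,\qquad sp<m,\qquad \ell=\lfloor sp\rfloor .$$
The space $W^{s,p}(Q;N)$ consists of the maps in $W^{s,p}(Q;\mathbb R^\nu)$ with values in $N$ almost everywhere.

Call $v\in W^{s,p}(Q;N)$ *uncrossed* if there is a smooth embedded $(m-\ell-1)$-dimensional submanifold $S\subset\mathbb R^m$, without boundary and closed as a subset, such that:

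* $v$ extends to a smooth map $U\setminus S\to N$ for some open set $U\supset\overline Q$;
* $|D^jv(x)|\le C_j\operatorname{dist}(x,S)^{-j}$ for all $x\in Q\setminus S$ and $j\ge1$.

This is the class $\mathscr R^{\mathrm{uncr}}_{m-\ell-1}(Q;N)$ of [12].

**Theorem 1** (Detaille [12]). *Uncrossed maps are dense in $W^{s,p}(Q;N)$.*

### Previous work

If $S$ is allowed to be a finite union of submanifolds, which may cross, density is due to Bethuel [2] for $s=1$, to Brezis and Mironescu [9] for $s<1$, to Bousquet, Ponce and Van Schaftingen [6] for integer $s$, and to Detaille [11] in general. For $s\ge1$ these proofs classify the cubes of a grid as good or bad. The proofs in [6, 11] then combine three constructions, called opening, adaptive smoothing and thickening. The recent monograph [7] uses the same scheme. The method of singular projection gives shorter proofs [3, 5, 12], but it requires $N$ to be $(\ell-1)$-connected.

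Theorem 1 answered a question of Brezis and Mironescu [10, Chapter 10]. To my knowledge, the only previous proof for general $N$ is that of [12]. It has three stages:

1. The proof of the theorem with crossings provides approximations that are singular on the dual skeleton of a grid.
2. A local diffeomorphism removes the crossings. It is built by induction on the dimension of faces, and the construction is repeated in successive coordinate directions.
3. The shrinking construction of [6], with the fractional estimates of [11], restores control of the norm.

### What is new

The contribution of this paper is a proof of Theorem 1 that uses none of these three stages. It is based on two observations.

*Project only the remainder onto the skeleton.* Let $\Phi$ map onto the $\ell$-skeleton of a generic grid of size $\eta$. Let $g$ be a mollification of $u$ at a large fixed multiple of $\eta$, and let $h$ be a mollification at a scale much smaller than $\eta$. Consider
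$$w=g+(h-g)\circ\Phi=h\circ\Phi+(g-g\circ\Phi).$$
The first expression shows that $w$ is close to $u$ in $W^{s,p}$. The second shows that $w$ is uniformly close to $N$. No good or bad cubes are needed.

*A generic cone over the skeleton misses the crossings.* Let $R$ be the standard singular map onto the $\ell$-skeleton. The crossings of its singular set have codimension $\ell+2$, while the cone over the skeleton has dimension $\ell+1$. If $\zeta$ is a cutoff vanishing near the singular set, then
$$R\circ(a+\zeta R)$$
therefore has no crossings for almost every vector $a$. No induction or shrinking is needed.

Several ingredients are classical. Averaging over translations goes back to Federer and Fleming [13] and to Hardt and Lin [16], and it is combined with Sard's theorem in [3, 5, 12]. Generic grids are used in [9, 15]. Lemma 2(a) is an analogue, for all $s$, of the averaged estimates for homogeneous extensions in [9]. The map $R$ is a smooth version of the retraction in [21] and [4, Lemma 2.3]. Hajłasz [14] coned off a skeleton of the *target* in a thin neighbourhood of its dual skeleton.

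## 2. Standard facts

Let $B\subset\mathbb R^m$ be the ball of radius $1/4$ centred at $0$, and let $M=\lfloor s\rfloor+1$. We use extension, dilation and mollification in linear Sobolev spaces, Sard's theorem, the regularized distance, and the following three facts.

**(F1) Interpolation.** Let $\Omega$ be a cube or $\mathbb R^m$. If $s$ is not an integer, then
$$W^{s,p}(\Omega)=\big(L^p(\Omega),W^{M,p}(\Omega)\big)_{s/M,\,p},$$
and this identity persists when $L^p(B;\,\cdot\,)$ is applied to all three spaces. See [1, Chapter 7] and [20, §1.18.4].

We use the following consequence. Let $Y^k=L^p(B;W^{k,p}(\Omega))$, or let $Y^k=L^p(\mathbb R^m)$ for all $k$. Suppose a linear operator has norm at most $\alpha\beta^k$ from $W^{k,p}(\mathbb R^m)$ to $Y^k$ for $k=0,\dots,M$. Then it has norm at most $C\alpha\beta^s$ from $W^{s,p}(\mathbb R^m)$ to $Y^s$. For integer $s$ this is just the case $k=s$.

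**(F2) Mollification.** Fix a smooth function $\varphi$, supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,M$. Put $\varphi_t=t^{-m}\varphi(\cdot/t)$ and $u_t=u*\varphi_t$. If $u\in W^{s,p}(\mathbb R^m)$, then as $t\to0$,
$$u_t\to u\ \text{ in }W^{s,p}(\mathbb R^m),\qquad \|u_t-u\|_{L^p}=o(t^s).$$
To see the second assertion, note that Taylor's formula gives
$$\|u_t-u\|_{L^p}\le Ct^k\|u\|_{W^{k,p}},\qquad k=0,\dots,M. \tag{1}$$
By (F1), this also holds with $s$ in place of $k$. The density of $W^{M,p}$ in $W^{s,p}$ improves $O(t^s)$ to $o(t^s)$.

**(F3) Composition.** Let $F$ be a smooth map between Euclidean spaces. If $v_n\to v$ in $W^{s,p}(Q)$ and $\sup_n\|v_n\|_{L^\infty}<\infty$, then $F\circ v_n\to F\circ v$ in $W^{s,p}(Q)$. See [8, 17] and [10, §15.3]. For completeness, a short proof is given in the appendix.

## 3. Skeleton maps and an averaging lemma

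The $\ell$-skeleton of the unit grid and its dual skeleton are
$$K=\{x\in\mathbb R^m:\ x_i\notin\mathbb Z\text{ for at most }\ell\text{ indices }i\},$$
$$T=\{x\in\mathbb R^m:\ x_i\in\tfrac12+\mathbb Z\text{ for at least }\ell+1\text{ indices }i\}.$$
The set $K$ is a periodic, locally finite union of affine $\ell$-planes. The set $T$ is the periodic, locally finite union of the planes
$$L=\{x:\ x_I=z\},\qquad |I|=\ell+1,\quad z\in(\tfrac12+\mathbb Z)^I, \tag{2}$$
where $x_I=(x_i)_{i\in I}$. Put $d=\operatorname{dist}(\cdot,T)$. Then $d\le\sqrt m/2$ everywhere, and $d\ge1/2$ on $K$.

Let $\tau$ be a small multiple of the regularized distance to $T$ [19, Chapter VI, §2]. Thus $\tau$ is smooth off $T$, and for some $c>0$,
$$c\,d\le\tau\le d/\sqrt m\le\tfrac12,\qquad |D^j\tau|\le C_j\,d^{1-j}\quad(j\ge1).$$
Fix a smooth function $H:\mathbb R\to[0,1]$ with $H=0$ on $(-\infty,-\frac12]$ and $H=1$ on $[\frac12,\infty)$. For $n\ge0$ set $\zeta_n=H(2^n\tau-1)$. These cutoffs are smooth on $\mathbb R^m$, and
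$$\zeta_n=0\ \text{ if }\tau\le2^{-n-1},\qquad \zeta_n=1\ \text{ if }\tau\ge2^{1-n},\qquad |D^j\zeta_n|\le C_j2^{nj}. \tag{3}$$

A *skeleton map* is a smooth map $P:\mathbb R^m\setminus T\to\mathbb R^m$ such that
$$P(x)\in K,\qquad |P(x)-x|\le C,\qquad |D^jP(x)|\le C_j\,d(x)^{-j}\quad(j\ge1). \tag{4}$$

We obtain one by rounding each coordinate smoothly to the nearest integer:
$$R_i(x)=k+H\Big(\frac{x_i-k-\frac12}{\tau(x)}\Big)\qquad\text{if }k\le x_i\le k+1,\quad k\in\mathbb Z .$$
Since $\tau\le\frac12$, we have $R_i(x)=k$ whenever $|x_i-k|\le\frac14$. So $R$ is well defined and smooth off $T$, and $|R(x)-x|\le\sqrt m$.

If $R_i(x)\notin\mathbb Z$, then $x_i$ is within $\tau(x)/2$ of $\frac12+\mathbb Z$. This cannot happen for $\ell+1$ indices, because it would give $d(x)\le\sqrt m\,\tau(x)/2<d(x)$. Hence $R(x)\in K$.

Finally, the derivatives of $R_i$ vanish unless $|x_i-k-\frac12|\le\tau(x)$. In that region, the $j$-th derivatives of the argument of $H$ are $O(d^{-j})$. The chain rule gives the last bound in (4), so $R$ is a skeleton map.

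The next lemma is the main estimate of the paper. We write $f(a+P)$ for the map $x\mapsto f(a+P(x))$, using any Borel representative of $f$.

**Lemma 2.** *Let $P$ be a skeleton map.*

*(a) There is a constant $C$ such that, for all $f\in W^{s,p}(\mathbb R^m)$,*
$$\int_B\|f(a+P)\|^p_{W^{s,p}(\mathbb R^m)}\,da\le C\|f\|^p_{W^{s,p}(\mathbb R^m)} .$$

*(b) Let $f\in W^{s,p}_{\mathrm{loc}}(\mathbb R^m)$ and let $\Omega$ be a cube. For almost every $a\in B$, the maps $f(a+\zeta_nP)$ belong to $W^{s,p}(\Omega)$ and converge in that space to $f(a+P)$.*

*Proof.* For (a), put $\Omega=\mathbb R^m$ and $\Psi_n(x)=x+\zeta_n(x)(P(x)-x)$. For (b), put $\Psi_n=\zeta_nP$. In case (b), the points $a+\Psi_n(x)$ with $a\in B$ and $x\in\Omega$ stay in a fixed bounded set. After multiplying $f$ by a cutoff, we may therefore assume that $f\in W^{s,p}(\mathbb R^m)$.

In both cases $\Psi_n$ extends smoothly across $T$. By (3) and (4), on $\Omega$ we have
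$$|a+\Psi_n(x)-x|<\rho,\qquad |D^j\Psi_n|\le C_j2^{nj}\quad(j\ge1),$$
with $\rho$ and $C_j$ independent of $n$ and of $a\in B$.

Define linear operators by $A_0f(a,x)=f(a+\Psi_0(x))$ and
$$A_nf(a,x)=f(a+\Psi_n(x))-f(a+\Psi_{n-1}(x))\qquad(n\ge1).$$
By (3), $A_nf(a,\cdot)$ vanishes outside the closed set $E_n=\{\tau\le2^{2-n}\}$; note that $E_0=\mathbb R^m$. Since the planes (2) have codimension $\ell+1$,
$$|E_n\cap B(y,\rho)|\le C2^{-n(\ell+1)}\qquad\text{for all }y\in\mathbb R^m. \tag{5}$$

Let $f$ be smooth, and let $0\le j\le k$ be integers. Apply the chain rule to each term of $A_nf$, and substitute $y=a+\Psi_n(x)$ or $y=a+\Psi_{n-1}(x)$ in the integral over $a$. This gives
$$\int_B|D_x^jA_nf(a,x)|^p\,da\le C\,2^{nkp}\,\mathbf 1_{E_n}(x)\int_{B(x,\rho)}\sum_{i=0}^k|D^if(y)|^p\,dy .$$
Integrating over $x\in\Omega$, and using Fubini's theorem and (5), we obtain
$$\|A_nf\|_{L^p(B;W^{k,p}(\Omega))}\le C\,2^{n(k-(\ell+1)/p)}\|f\|_{W^{k,p}(\mathbb R^m)} .$$
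For $k=0$ the computation is valid for every Borel function $f$. By density, the estimate then holds for all $f\in W^{k,p}(\mathbb R^m)$. By (F1), it holds with $s$ in place of $k$. Since $sp<\ell+1$, we can sum over $n$:
$$\Big\|\sum_{n\ge0}\|A_nf(a,\cdot)\|_{W^{s,p}(\Omega)}\Big\|_{L^p(B,\,da)}\le C\|f\|_{W^{s,p}(\mathbb R^m)} .$$

Thus $\sum_nA_nf(a,\cdot)$ converges absolutely in $W^{s,p}(\Omega)$ for almost every $a$. Its partial sums are the maps $f(a+\Psi_n)$. At each point outside $T$, these are eventually equal to $f(a+P)$. Both assertions follow. ∎

## 4. Uncrossing a skeleton map

**Lemma 3.** *There exist a skeleton map $P$, embedded $(m-\ell-1)$-dimensional submanifolds $S_n\subset\mathbb R^m$ (without boundary and closed as subsets), and smooth maps $P_n$ on $\mathbb R^m\setminus S_n$ with values in $K$, such that:*

*(i) $|P_n(x)-\zeta_n(x)x|\le C$, with $C$ independent of $n$ and $x$;*

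*(ii) $|D^jP_n|\le C_{j,n,\Omega}\operatorname{dist}(\cdot,S_n)^{-j}$ on $\Omega\setminus S_n$, for every cube $\Omega$ and every $j\ge1$;*

*(iii) $P_n\to P$ in $W^{s,p}(\Omega)$ for every cube $\Omega$.*

*Proof.* For $a\in B$, the map $G_n=a+\zeta_nR$ is smooth on $\mathbb R^m$. Set
$$P=R(a+R),\qquad P_n=R\circ G_n,\qquad S_n=G_n^{-1}(T).$$
We show that almost every $a\in B$ works.

Since $d\ge\frac12$ on $K$, we have $d(a+R)\ge\frac14$. So $P$ is a skeleton map, by the chain rule. Property (i) follows from applying $|R(y)-y|\le\sqrt m$ twice.

*Convergence.* Apply Lemma 2(b) to the skeleton map $R$. Taking $f(y)=y$ shows that $R\in W^{s,p}_{\mathrm{loc}}$. Taking $f=R$, on a sequence of cubes exhausting $\mathbb R^m$, then gives (iii) for almost every $a$.

*No crossings.* The range of $\zeta_nR$ lies in the cone $\{ty:0\le t\le1,\ y\in K\}$. This cone is contained in countably many linear subspaces $V$ of dimension at most $\ell+1$, namely the spans of the $\ell$-planes of $K$.

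Let $L\ne L'$ be two of the planes (2). If the range of $G_n$ meets $L\cap L'$, then $a$ belongs to one of the sets
$$\{y-y':\ y\in L\cap L',\ y'\in V\}.$$
Each of these countably many sets is empty or an affine subspace of dimension at most
$$(m-\ell-2)+(\ell+1)=m-1.$$
So, for almost every $a$ and every $n$, the sets $G_n^{-1}(L)$ are pairwise disjoint.

By Sard's theorem, for almost every $a$, the point $z-a_I$ is a regular value of $(\zeta_nR)_I$ for all $n$, $I$ and $z$. Each set $G_n^{-1}(L)$ is then empty or a submanifold of codimension $\ell+1$. For fixed $n$, these sets are closed and disjoint. They form a locally finite family, because $G_n$ is locally bounded. Hence their union $S_n$ is a submanifold of the required kind. If $S_n$ is empty, then $P_n$ is smooth everywhere; we replace $S_n$ by any $(m-\ell-1)$-plane, and (ii) is trivial.

*Derivative bounds.* Fix $n$ and $\Omega$. We claim that
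$$\operatorname{dist}(x,S_n)\le C\,d(G_n(x))\qquad\text{for }x\in\overline\Omega. \tag{6}$$
By compactness, it suffices to prove this near each point $x_0$. It is clear if $x_0\notin S_n$. If $x_0\in S_n$, then $G_n(x_0)$ lies on exactly one of the planes (2), so $d(G_n(x))=|G_n(x)_I-z|$ near $x_0$. The components of $(G_n)_I-z$ have independent differentials at $x_0$. They are therefore $\ell+1$ coordinates of a local chart, in which $S_n$ is their zero set. This proves (6).

Since $d$ is bounded, the chain rule and (4) give $|D^jP_n|\le C\,d(G_n)^{-j}$ on $\Omega\setminus S_n$. Together with (6), this proves (ii). ∎

## 5. Proof of Theorem 1

Choose $\iota>0$ and a smooth map $\Pi:\mathbb R^\nu\to\mathbb R^\nu$ that agrees with the nearest point projection onto $N$ on the set $\{\operatorname{dist}(\cdot,N)\le2\iota\}$.

Let $u\in W^{s,p}(Q;N)$, and extend it to a map in $W^{s,p}(\mathbb R^m;\mathbb R^\nu)$. Dilations act continuously on this space. We may therefore assume that, for some $\gamma\in(0,1)$,
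$$u\in N\ \text{ a.e. on }Q_4,\qquad\text{where }Q_i=(1+i\gamma)Q.$$
As $N$ is bounded, there is a constant $\Lambda\ge\iota$ such that
$$|Du_t|\le\Lambda/t\quad\text{on }Q_3,\qquad 0<t<\gamma. \tag{7}$$

Take $P$, $P_n$ and $S_n$ from Lemma 3. Fix $C_0\ge1$ such that, for all $b\in B$ and all $n$,
$$|b+P(x)-x|\le C_0,\qquad |b+P_n(x)-\zeta_n(x)x|\le C_0. \tag{8}$$
Put $\lambda=C_0\Lambda/\iota$, and consider $\eta>0$ with $(C_0+\lambda)\eta<\gamma$.

### Step 1. A fine mollification is close to $N$ on most skeletons

We claim that there exist $\delta\in(0,\eta)$ and a set $B'\subset B$ with $|B'|\ge|B|/2$ such that
$$\operatorname{dist}(u_\delta,N)\le\iota\quad\text{on }Q_2\cap\eta(b+K),\qquad\text{for all }b\in B'. \tag{9}$$

For $\delta\in(0,\eta)$, let
$$X=\{y\in Q_2:\operatorname{dist}(u_\delta(y),N)>\iota\},\qquad r=\frac{\iota\delta}{2\Lambda}.$$
If $y\in X$, then $B(y,r)\subset Q_3$. By (7), we have $\operatorname{dist}(u_\delta,N)>\iota/2$ on this ball, and hence $|u_\delta-u|>\iota/2$ almost everywhere on it. A maximal disjoint family of such balls therefore has at most $Cr^{-m}\|u_\delta-u\|_{L^p}^p$ members. The doubled balls cover $X$.

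The skeleton $\eta(b+K)$ meets $B(y,2r)$ only if $b$ is within $2r/\eta$ of $y/\eta-K$. The set of such $b\in B$ has measure at most $C(r/\eta)^{m-\ell}$. By (F2), the set of $b\in B$ for which $\eta(b+K)$ meets $X$ thus has measure at most
$$C\eta^{\ell-m}\delta^{-\ell}\|u_\delta-u\|^p_{L^p}=\eta^{\ell-m}\,o(\delta^{sp-\ell}).$$
Since $\ell\le sp$, this tends to $0$ as $\delta\to0$ with $\eta$ fixed. The claim follows.

### Step 2. Projecting the remainder

With $\delta=\delta(\eta)$ from Step 1, set
$$g=u_{\lambda\eta},\qquad h=u_\delta,\qquad \Phi^b(x)=\eta\big(b+P(x/\eta)\big).$$

Let $[f]$ be the top order seminorm of $W^{s,p}(\mathbb R^m)$. It is $\|D^sf\|_{L^p}$ for integer $s$, and the Gagliardo seminorm of $D^{\lfloor s\rfloor}f$ otherwise. Put
$$\|f\|_{(\eta)}=\eta^{-s}\|f\|_{L^p(\mathbb R^m)}+[f].$$
Then $\|\cdot\|_{(1)}$ is an equivalent norm on $W^{s,p}(\mathbb R^m)$, and
$$\|f\|_{(1)}\le\|f\|_{(\eta)},\qquad \|f(\eta\,\cdot)\|_{(1)}=\eta^{s-m/p}\|f\|_{(\eta)} .$$
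Lemma 2(a), applied to $(h-g)(\eta\,\cdot)$, therefore gives
$$\int_B\|(h-g)\circ\Phi^b\|_{(\eta)}^p\,db\le C\|h-g\|_{(\eta)}^p,$$
with $C$ independent of $\eta$. Since $|B'|\ge|B|/2$, we can choose $b\in B'$ such that $\Phi=\Phi^b$ satisfies
$$\|(h-g)\circ\Phi\|_{(\eta)}\le C\|h-g\|_{(\eta)} .$$
By (F2), the right-hand side tends to $0$ as $\eta\to0$, because $\delta<\eta$ and $\lambda$ is fixed. Also $g\to u$ in $W^{s,p}$. Hence
$$w_\eta:=g+(h-g)\circ\Phi\longrightarrow u\quad\text{in }W^{s,p}(Q).$$

Now write
$$w_\eta=h\circ\Phi+e,\qquad e=g-g\circ\Phi .$$
Let $x\in Q\setminus\eta T$. By (8), $|\Phi(x)-x|\le C_0\eta<\gamma$, so $\Phi(x)\in Q_1\cap\eta(b+K)$. Then (9) and (7) give
$$\operatorname{dist}\big(h(\Phi(x)),N\big)\le\iota,\qquad |e(x)|\le\frac{\Lambda}{\lambda\eta}\,C_0\eta=\iota. \tag{10}$$
In particular, the maps $w_\eta$ are uniformly bounded on $Q$. By (F3),
$$\Pi\circ w_\eta\to\Pi\circ u=u\quad\text{in }W^{s,p}(Q)\text{ as }\eta\to0. \tag{11}$$

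### Step 3. Uncrossing

By (11), it suffices to approximate $\Pi\circ w_\eta$ by uncrossed maps, with $\eta$ fixed. Set
$$\Phi_n(x)=\eta\big(b+P_n(x/\eta)\big).$$
By (8), $\Phi_n(x)$ is within $C_0\eta<\gamma$ of the segment from $0$ to $x$. So $\Phi_n$ maps $Q_1\setminus\eta S_n$ into $Q_2\cap\eta(b+K)$, and (9) gives
$$\operatorname{dist}(h\circ\Phi_n,N)\le\iota\quad\text{on }Q_1\setminus\eta S_n. \tag{12}$$

Since $h$ is smooth, Lemma 3(iii) and (F3) show that $h\circ\Phi_n\to h\circ\Phi$ in $W^{s,p}(Q)$. In particular, $e=w_\eta-h\circ\Phi$ belongs to $W^{s,p}(Q)$. Extend $e$, dilate it slightly, and convolve it with a nonnegative mollifier. By (10), this yields smooth maps $e_n$ on $\mathbb R^m$ such that $e_n\to e$ in $W^{s,p}(Q)$ and $|e_n|\le\iota$ on a neighbourhood of $\overline Q$. Define
$$v_n=\Pi\circ(h\circ\Phi_n+e_n).$$

The map $v_n$ is smooth off the submanifold $\eta S_n$. By (12) and the bound on $e_n$, it takes values in $N$ near $\overline Q$. The function $\operatorname{dist}(\cdot,\eta S_n)$ is bounded on $Q$, so Lemma 3(ii) and the chain rule give
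$$|D^jv_n|\le C_{j,n}\operatorname{dist}(\cdot,\eta S_n)^{-j}\quad\text{on }Q\setminus\eta S_n .$$
Finally, by (F3), $v_n$ belongs to $W^{s,p}(Q)$ and converges there to $\Pi\circ(h\circ\Phi+e)=\Pi\circ w_\eta$. Thus the maps $v_n$ are uncrossed and approximate $\Pi\circ w_\eta$. This proves Theorem 1. ∎

**Remarks.**

1. The theorem with crossings needs only Lemma 2 and Steps 1 and 2, with $P=R$. Indeed, $\Pi\circ w_\eta$ is already smooth off the dual skeleton $\eta T$, with the required derivative bounds.
2. Step 3 uses that $Q$ is star-shaped. We make no claim about arbitrary domains, for which the question is posed as an open problem in [12].

## Appendix. Proof of (F3)

Extension by higher order reflection is bounded on both $W^{s,p}$ and $L^\infty$, so we may work on $\mathbb R^m$. We may also assume that $F(0)=0$. Constants below depend on $F$ and on the $L^\infty$ bound.

Let $k\ge1$ be an integer. The classical Gagliardo–Nirenberg inequality [18] states that
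$$\|D^iv\|_{L^{jp/i}}\le C\|v\|_{L^\infty}^{1-i/j}\|D^jv\|_{L^p}^{i/j},\qquad 1\le i\le j\le k .$$
With the chain rule and Hölder's inequality, it gives
$$\|F\circ v\|_{W^{k,p}}\le C\|v\|_{W^{k,p}}. \tag{13}$$
If $s=k$, apply the Gagliardo–Nirenberg inequality also to $v_n-v$. It shows that each product $D^{i_1}v_n\otimes\dots\otimes D^{i_q}v_n$ in the chain rule converges in $L^p$. The coefficient $D^qF(v_n)$ is bounded and converges in measure. This proves (F3) for integer $s$.

For noninteger $s$ and $0<t\le1$, put
$$\omega(t,v)=\inf_{z\in W^{M,p}}\big(\|v-z\|_{L^p}+t^M\|z\|_{W^{M,p}}\big).$$
By (F1), $\|v\|^p_{W^{s,p}}$ is comparable to $\int_0^1\omega(t,v)^p\,t^{-sp-1}\,dt$. Writing $v=(v-z)+z$ and using (1), we get
$$\|v-v*\varphi_t\|_{L^p}+t^M\|v*\varphi_t\|_{W^{M,p}}\le C\omega(t,v).$$
Moreover, $\|v*\varphi_t\|_{L^\infty}\le C\|v\|_{L^\infty}$. Testing with $z=F\circ(v*\varphi_t)$ and using (13) therefore gives $\omega(t,F\circ v)\le C\omega(t,v)$, and likewise for $v_n$. Testing with $z=0$ gives $\omega(t,F\circ v_n-F\circ v)\le C\|v_n-v\|_{L^p}$. Since $\omega(t,\cdot)$ is a norm,
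$$\omega(t,F\circ v_n-F\circ v)\le C\min\{\|v_n-v\|_{L^p},\,\omega(t,v)\}+C\,\omega(t,v_n-v).$$
In $L^p((0,1),t^{-sp-1}dt)$, the first term tends to $0$ by dominated convergence, and the second tends to $0$ by hypothesis. ∎

## References

1. R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.
2. F. Bethuel, The approximation problem for Sobolev maps between two manifolds, *Acta Math.* 167 (1991), 153–206.
3. F. Bethuel and X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces, *J. Funct. Anal.* 80 (1988), 60–75.
4. P. Bousquet, A. C. Ponce and J. Van Schaftingen, Density of smooth maps for fractional Sobolev spaces $W^{s,p}$ into $\ell$ simply connected manifolds when $s\ge1$, *Confluentes Math.* 5 (2013), no. 2, 3–22.
5. P. Bousquet, A. C. Ponce and J. Van Schaftingen, Strong approximation of fractional Sobolev maps, *J. Fixed Point Theory Appl.* 15 (2014), 133–153.
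6. P. Bousquet, A. C. Ponce and J. Van Schaftingen, Strong density for higher order Sobolev spaces into compact manifolds, *J. Eur. Math. Soc.* 17 (2015), 763–817.
7. P. Bousquet, A. C. Ponce and J. Van Schaftingen, *Generic topological screening and approximation of Sobolev maps*, arXiv:2501.18149.
8. H. Brezis and P. Mironescu, Gagliardo–Nirenberg, composition and products in fractional Sobolev spaces, *J. Evol. Equ.* 1 (2001), 387–404.
9. H. Brezis and P. Mironescu, Density in $W^{s,p}(\Omega;N)$, *J. Funct. Anal.* 269 (2015), 2045–2109.
10. H. Brezis and P. Mironescu, *Sobolev Maps to the Circle*, Birkhäuser, 2021.
11. A. Detaille, A complete answer to the strong density problem in Sobolev spaces with values into compact manifolds, arXiv:2305.12589.
12. A. Detaille, An improved dense class in Sobolev spaces to manifolds, arXiv:2402.17373.
13. H. Federer and W. H. Fleming, Normal and integral currents, *Ann. of Math.* 72 (1960), 458–520.
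14. P. Hajłasz, Approximation of Sobolev mappings, *Nonlinear Anal.* 22 (1994), 1579–1591.
15. F. Hang and F.-H. Lin, Topology of Sobolev mappings II, *Acta Math.* 191 (2003), 55–107.
16. R. Hardt and F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient, *Comm. Pure Appl. Math.* 40 (1987), 555–588.
17. V. Maz'ya and T. Shaposhnikova, An elementary proof of the Brezis and Mironescu theorem on the composition operator in fractional Sobolev spaces, *J. Evol. Equ.* 2 (2002), 113–125.
18. L. Nirenberg, On elliptic partial differential equations, *Ann. Scuola Norm. Sup. Pisa* (3) 13 (1959), 115–162.
19. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
20. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
21. B. White, Infima of energy functionals in homotopy classes of mappings, *J. Differential Geom.* 23 (1986), 127–142.
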